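\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{How good is the best spanning tree?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One way to bound the spectrum of a Markov chain is to discard edges until a tree is left. Chatterjee, Diaconis and Miclo asked whether the best tree is good enough. We answer this for graphs of bounded degree. If the bottom of the spectrum of the Laplacian is $\lambda>0$, then some spanning tree has bottom of the spectrum at least $\lambda^{3/2}$, up to a logarithmic factor, and the exponent $3/2$ cannot be improved. For weighted graphs there is no such bound. Ball walks on the Rado graph give natural examples.
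\end{abstract}

\maketitle

\section{Introduction}
Let $G=(V,E)$ be an infinite connected graph with all degrees at most $\Delta$, where $\Delta\ge 3$. For finitely supported $f:V\to\mathbb{R}$, put
\[
\cE_G(f)=\sum_{\{x,y\}\in E}(f(x)-f(y))^2,\qquad \lambda(G)=\inf_{f\ne0}\frac{\cE_G(f)}{\sum_x f(x)^2}.
\]
The number $\lambda(G)$ is the bottom of the spectrum of the Laplacian. It is the exponential rate at which return probabilities of the continuous-time walk decay, and it is positive exactly when $G$ is nonamenable.

Deleting edges can only lower $\lambda(G)$. So every spanning tree provides a lower bound, and on a tree one has Hardy's inequalities to work with. How much is lost if the tree is chosen as well as possible? The answer turns out to be a power, and the power is $3/2$.

\begin{thm}\label{main}
There are universal constants $c,C>0$ with the following properties.
\begin{enumerate}
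\item If $\lambda=\lambda(G)>0$, then $G$ has a spanning tree $T$ with
\[
\lambda(T)\ge \frac{c\,(\lambda/\Delta)^{3/2}}{\log^3(\Delta^2/\lambda)}.
\]
\item There are graphs $G_k$ of maximum degree $3$, with $0<\lambda(G_k)\to0$, such that every spanning tree $T$ of $G_k$ satisfies
\[
\lambda(T)\le C\lambda(G_k)^{3/2}.
\]
\end{enumerate}
\end{thm}

We do not know whether the logarithm in (1) is needed. The bound also holds for finite graphs with killing, with no dependence on the number of vertices (Corollary \ref{finite}). It is the case $w\equiv\lambda$ of a more general statement: a Hardy inequality whose weight is at least $\lambda$ passes to a spanning tree at the cost of a factor of about $\sqrt\lambda$.

\begin{thm}\label{hardy}
Suppose that $w(x)\ge\lambda>0$ for all $x$, and that $\cE_G(f)\ge\sum_x w(x)f(x)^2$ for all finitely supported $f$. Then $G$ has a spanning tree $T$ such that, for all finitely supported $f$,
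\[
\cE_T(f)\ge \frac{c\sqrt\lambda}{\Delta^{3/2}\log^3(\Delta^2/\lambda)}\sum_x w(x)f(x)^2 .
\]
\end{thm}

The question comes from Chatterjee, Diaconis and Miclo \cite[Section 2.3]{CDM}. They proved a spectral gap for a walk on the Rado graph by pruning the graph to a tree, and asked whether the best tree is good enough in general. Theorem \ref{main} gives the answer for unit edge weights. For general weights the answer is no, even in degree $3$ (Proposition \ref{weighted}).

The answer is also no for the walks of \cite{CDM} once the tails are heavy. Let $Q$ be a positive probability on $\N=\{0,1,\ldots\}$, and let $N(x)$ be the neighborhood of $x$ in the random graph $G(\infty,p)$. The \emph{ball walk} moves from $x$ to $y\in N(x)$ with probability $K(x,y)=Q(y)/Q(N(x))$. It is reversible for $\pi(x)\propto Q(x)Q(N(x))$. Given a spanning tree $T$, let $K_T$ be the chain that stays put instead of using an edge outside $T$.

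\begin{thm}\label{rado}
Fix $p\in(0,1)$ and any positive probability $Q$ on $\N$. Almost surely:
\begin{enumerate}
\item $K$ is Hilbert--Schmidt on $\ell^2(\pi)$ and has a spectral gap;
\item if $Q$ is nonincreasing and $\inf_k Q(k)/Q([k,\infty))=0$, then there is no spanning tree $T$ for which $K_T$ has a spectral gap.
\end{enumerate}
\end{thm}

In \cite{CDM} the gap was proved for geometric $Q$, and it was noted that the method requires exponential tails. Part (1) removes every condition on $Q$. Part (2), which covers polynomial tails, shows that a different tree would not have helped.

Section \ref{background} reviews earlier work and the tools we use. Section \ref{geometry} describes a flow on $G$ which explains the exponent. The examples that limit what trees can do are in Section \ref{upper}. Section \ref{lower} deduces Theorem \ref{hardy} from the existence of a suitable partition of $G$, and Sections \ref{skeleton} and \ref{attach} construct the partition. Section \ref{radosec} proves Theorem \ref{rado}. The construction of the flow is in the appendix.

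\section{Background on trees, Cheeger constants, and the local lemma}\label{background}

\subsection{Approximation by trees}
Evans, Harris and Pick \cite{EHP} found the best constant in Hardy's inequality on a tree, up to a universal factor. Miclo \cite{Miclo} brought this to Markov chains. Appendix A of \cite{CDM} shows, by a weighted example of growing degree, that the Dirichlet--Cheeger constant of a killed chain is not linearly comparable with that of its best tree.

In that appendix all killing leads to one cemetery vertex, which belongs to the tree. Each branch at the cemetery then has a single exit. With this convention even a binary tree of depth $d$, killed at its leaves, is badly approximated. Its eigenvalue is bounded below, while a function that is linear along the one remaining path from the top to the cemetery gives the bound $1/d$. We therefore keep all exits. For infinite graphs this is the setting of Benjamini and Schramm, to which \cite{CDM} refers.

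\subsection{Cheeger constants}
Let $h(G)$ be the infimum of $|\partial A|/|A|$ over finite nonempty $A$, where $\partial A$ is the outer vertex boundary. Benjamini and Schramm \cite{BS} proved that a graph with $h(G)>0$ contains a tree with positive Cheeger constant. They also proved that if $h(G)\ge k$ for an integer $k$, then $G$ has a spanning forest with Cheeger constant $k$. Kun \cite{Kun} and Benjamini, Fraczyk and Kun \cite{BFK} used the local lemma to remove short cycles from graphs with large expansion.

Cheeger's inequalities \cite{Dod} give $h^2/(2\Delta)\le\lambda\le\Delta h$. Combining them with a comparison of Cheeger constants, even a lossless one, would give only the exponent $2$ in Theorem \ref{main}. The proof below works with the quadratic form throughout.

It borrows four ideas. The first is the classical passage from a Hardy inequality to a positive supersolution (see \cite{KPP} for graphs). The second is to measure a gradient by the largest increment at a vertex, as in \cite{BHT}. The third is to round a flow by choosing one outgoing edge at each vertex, as in work on confluent flows \cite{CRS}. The fourth is the tree-graph method of Aizenman and Newman \cite{AN} for moments of cluster sizes.

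\subsection{The local lemma}
We use the Lov\'asz local lemma in the following form.

\begin{lmm}\label{LLL}
Consider countably many independent random variables, each with finitely many values. Consider also countably many bad events, each involving at most $t$ of the variables. Suppose that, for each variable, the probabilities of the bad events involving it sum to at most $1/(4t)$. Then some assignment of values avoids all the bad events.
\end{lmm}
\begin{proof}
Put $x(B)=2\pp(B)$. The product of $1-x(B')$ over the events $B'$ that share a variable with $B$ is at least $1-t\cdot 2/(4t)=1/2$. By the general local lemma \cite[Chapter 5]{AS}, every finite subfamily can be avoided. Compactness gives the result.
\end{proof}

We also use McDiarmid's inequality \cite{McD}. If $X$ is a function of independent variables, and changing the variable with index $y$ changes $X$ by at most $c_y$, then $\pp(X\le \ee X-s)\le\exp(-2s^2/\sum_y c_y^2)$.

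\section{The geometry of steepest descent}\label{geometry}
In this section and in Sections \ref{lower}--\ref{attach}, the hypotheses of Theorem \ref{hardy} are in force. Testing on a point mass shows that $\lambda\le w\le\Delta$. Define
\begin{gather*}
\delta=\tfrac12\sqrt{\lambda/\Delta},\qquad \nu=\frac{w}{8\Delta},\qquad \Lambda=\frac{\Lambda_0\Delta^2}{\lambda},\\
\Gamma=\Lambda^{100},\qquad \ve=\Lambda^{-10},\qquad \kappa=1+\log\Gamma,\qquad D=\kappa/\delta .
\end{gather*}
Here $\Lambda_0$ is a universal constant, large enough for the inequalities between functions of $\Lambda$ that occur below. In particular,
\begin{equation}\label{sizes}
2(\Delta+1),\quad 1/\nu(x),\quad 100D,\quad 22\kappa^2\quad\text{are all less than }\Lambda.
\end{equation}
Note that $\kappa$ is at most a universal multiple of $\log(\Delta^2/\lambda)$. For a function such as $\nu$ and a set $X$, we write $\nu(X)=\sum_{x\in X}\nu(x)$.

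\begin{prop}\label{flow}
There are functions $u:V\to(0,\infty)$ and $\ell:V\to(0,1)$, and a transition matrix $P$ supported on the edges of $G$, such that
\begin{equation}\label{drop}
u(x)/\Lambda<u(y)\le e^{-\delta-\ell(x)}u(x)\qquad\text{whenever }P(x,y)>0,
\end{equation}
and, for every $v\in V$,
\begin{equation}\label{super}
\ell(v)u(v)\ge\nu(v)u(v)+\sum_x\ell(x)u(x)P(x,v).
\end{equation}
\end{prop}

This is proved in the appendix. From now on, \emph{the chain} means the Markov chain $P$. A path is \emph{descending} if all its steps have positive probability. By \eqref{drop} the chain never returns to a vertex, so $g(x,v)=\sum_{n\ge0}P^n(x,v)$ is the probability that the chain from $x$ visits $v$.

For $j\in\Z$, define the \emph{layer} $V_j$ and its \emph{rim} $R_j$ by
\[
V_j=\{x:\Gamma^{-j-1}<u(x)\le\Gamma^{-j}\},\qquad R_j=\{x\in V_j: u(x)>\Gamma^{-j}/\Lambda\}.
\]
The \emph{block} $B_i$ is $V_{2i}\cup V_{2i+1}$.

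\begin{lmm}\label{basic}
\begin{enumerate}
\item A descending path leaves $V_j$ only by stepping into $R_{j+1}$. It has at most $D$ vertices in each layer, and the sum of $\ell$ over these vertices is at most $\kappa$.
\item For every $v$, we have $\sum_x\nu(x)g(x,v)\le\ell(v)$ and $\sum_x g(x,v)\le\Lambda$.
\item Let $v\in V_k$ with $k>j$. The sum of $g(x,v)$ over all $x$ in $R_j$ or in a layer of index less than $j$ is at most $\Lambda^2/\Gamma$.
\end{enumerate}
\end{lmm}
\begin{proof}
The first claim in (1) follows from \eqref{drop}. So does the bound $\sum_{i<n}(\delta+\ell(x_i))<\log\Gamma$ for a descending path $x_1,\ldots,x_n$ inside one layer, which gives the rest of (1). Iterating \eqref{super} gives
\[
\sum_x\nu(x)u(x)g(x,v)\le\ell(v)u(v).
\]
Part (2) follows because $u(x)\ge u(v)$ when $g(x,v)>0$, and $\nu>1/\Lambda$. In (3), $u(x)>\Gamma^{-j}/\Lambda$ and $u(v)\le\Gamma^{-j-1}$.
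\end{proof}

The point of the lemma is that $\ell$ plays two roles. It bounds the mass that flows through a vertex, and it also forces $u$ to drop there. So \emph{any} descending path across a layer can intercept only $\kappa$ units of $\nu$-mass. Take $w\equiv\lambda$ and ignore $\Delta$ and the logarithms. Then a path across a layer has about $\lambda^{-1/2}$ edges and intercepts about $\lambda^{-1}$ vertices. Draining that many vertices through such a path gives an eigenvalue of order $\lambda^{3/2}$.

\section{The upper bound}\label{upper}
We use two facts about binary trees. The infinite rooted binary tree has $\lambda>0$. On a complete binary tree of depth $d$ with root $o$,
\begin{equation}\label{binary}
\sum_x(f(x)-f(o))^2\le2^{d+1}\cE(f).
\end{equation}
Indeed, by Cauchy--Schwarz, $(f(x)-f(o))^2\le\sum_i2^i d_i^2$, where $d_i$ is the increment of $f$ on the $i$th edge from $o$ to $x$. An edge at depth $i$ is used by fewer than $2^{d-i+1}$ vertices $x$.

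\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $L=2^k$. Take two complete binary trees of depth $k$, with roots $a$ and $b$. Join their leaves in pairs by $L$ disjoint paths, each with $L$ edges. Join $a$ to the root of a complete binary tree $H$ of depth $2k$, and join $b$ to the root of an infinite binary tree. The resulting graph $G_k$ has maximum degree $3$.

Write $\cE=\cE_{G_k}(f)$, and let $C$ denote universal constants. The sum of $f^2$ over the infinite tree is at most $C\cE$, so $f(b)^2\le C\cE$. The effective resistance between $a$ and $b$ is at most $2\sum_{i\ge1}2^{-i}+L/L=3$. Hence $f^2\le C\cE$ also at $a$ and at the root of $H$.

By \eqref{binary}, the sum of $f^2$ is at most $CL^2\cE$ over $H$, and at most $CL\cE$ over the two trees of depth $k$. If $x$ lies on the long path starting at the leaf $y$, then $f(x)^2\le2f(y)^2+2L\cE_y$, where $\cE_y$ is the energy of $f$ on that path. So the long paths contribute at most $CL^2\cE$. Altogether $\lambda(G_k)\ge1/(CL^2)$. The indicator of $H$ shows that $\lambda(G_k)\le L^{-2}$.

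Now let $T$ be a spanning tree. Its path from $a$ to $b$ has $n\ge L$ edges. Let $f$ decrease linearly from $1$ to $0$ along this path and be constant across all other edges of $T$. Then $f=1$ on $H$, $f=0$ on the infinite tree, and $\cE_T(f)=1/n$. Thus $\lambda(T)\le L^{-3}\le C\lambda(G_k)^{3/2}$.
\end{proof}

For a graph with conductances $c(x,y)$, let $\pi(x)=\sum_yc(x,y)$. The Dirichlet eigenvalue of the associated walk is the infimum of $\sum_{\{x,y\}}c(x,y)(f(x)-f(y))^2/\sum_x\pi(x)f(x)^2$. For a spanning tree, the numerator is restricted to its edges.

\begin{prop}\label{weighted}
For each $k\ge1$ there is a weighted graph of maximum degree $3$, with all nonzero transition probabilities at least $1/5$, whose Dirichlet eigenvalue exceeds $1/50$, while that of every spanning tree is at most $(3/4)^k$.
\end{prop}
\begin{proof}
Identify the leaves of two complete binary trees of depth $k$, with roots $a$ and $b$, and attach a ray to $b$. Give the edges between distances $i$ and $i+1$ from $a$ equal conductances with total $(3/2)^i$. From every vertex other than $a$, the distance increases with probability $3/5$. So the positive function $\varphi(x)=(2/3)^{d(a,x)/2}$ satisfies $K\varphi\le(2\sqrt6/5)\varphi$, where $K$ is the transition matrix. The eigenvalue is therefore at least $1-2\sqrt6/5>1/50$.

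In a spanning tree, the path from $a$ to $b$ uses an edge of conductance $(3/2)^{k-1}2^{-k}$. Deleting this edge leaves $a$ in a finite component, of mass at least $\pi(a)=1$. Test with the indicator of that component.
\end{proof}

\section{The lower bound (assuming a partition)}\label{lower}
The following proposition is proved in Sections \ref{skeleton} and \ref{attach}.

\begin{prop}\label{partition}
There are disjoint sets $S_i\subseteq V$, $i\in\Z$, whose elements are called terminals, and a partition of $V$ into sets $C_s\ni s$, one for each terminal, such that:
\begin{enumerate}
\item each vertex of $C_s$ is joined to $s$ by a path in $C_s$ of length at most $6D$;
\item $\nu(C_s)\le66\kappa^2$;
\item each $s\in S_i$ has two distinct children $s',s''\in S_{i+1}$, each adjacent to a vertex of $C_s$, and no terminal is a child of two terminals.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{hardy}]
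Let $F_s$ consist of a shortest-path tree of $C_s$ rooted at $s$, together with one edge from $C_s$ to each child of $s$. The union of the $F_s$ is a forest. Otherwise the graph joining parents to children would contain a cycle, and a terminal of largest index on that cycle would have two parents. Since $G$ is connected, the forest extends to a spanning tree $T$.

Fix a finitely supported $f$, and let $\cE_s$ be its energy on the edges of $F_s$. Then $\sum_s\cE_s\le\cE_T(f)$. Every vertex $x$ of $F_s$ is within $7D$ steps of $s$ in $F_s$, so
\begin{equation}\label{cs}
(f(x)-f(s))^2\le7D\,\cE_s.
\end{equation}
In particular, $|f(s)|\le\frac12|f(s')+f(s'')|+\sqrt{7D\cE_s}$. Let $\|f\|^2=\sum_sf(s)^2$, the sum being over terminals. Each terminal is a child at most once, so the triangle inequality in $\ell^2$ gives
\[
\|f\|\le\|f\|/\sqrt2+\sqrt{7D\,\cE_T(f)}.
\]
Hence $\|f\|^2\le84D\,\cE_T(f)$. Using \eqref{cs} again,
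\[
\sum_x\nu(x)f(x)^2\le66\kappa^2\sum_s\bigl(2f(s)^2+14D\,\cE_s\bigr)\le66\cdot182\,\frac{\kappa^3}{\delta}\,\cE_T(f).
\]
Substituting the values of $\nu$, $\delta$ and $\kappa$ completes the proof.
\end{proof}

\begin{cor}\label{finite}
Let $G$ be a finite connected graph with killing rates $k(x)\in\N$, not all zero, such that $\deg(x)+k(x)\le\Delta$. Let $\lambda=\lambda(G,k)$ be the minimum of $(\cE_G(f)+\sum kf^2)/\sum f^2$. Then $G$ has a spanning tree $T$ with
\[
\lambda(T,k)\ge c_\Delta\lambda^{3/2}/\log^3(\Delta^2/\lambda),
\]
where $c_\Delta>0$ depends only on $\Delta$.
\end{cor}
\begin{proof}
Join each $x$ to the roots of $k(x)$ new infinite binary trees, forming a graph $G'$. The energy of $f$ on one such tree and its attaching edge is at least a universal multiple of $f(x)^2$ plus the sum of $f^2$ over the tree. Hence $\lambda(G')\ge c\min(\lambda,1)$. Every spanning tree of $G'$ contains all the new edges and restricts to a spanning tree of $G$. Apply Theorem \ref{main}(1) to $G'$, and test with functions supported on $G$.
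\end{proof}

\section{The skeleton}\label{skeleton}
We first choose terminals in the even rims. They must be sparse enough that their paths rarely meet, and yet be reachable from everywhere.

For $x,y\in R_{2i}$, let $m(x,y)$ be the probability that independent copies of the chain from $x$ and $y$ visit a common vertex of $V_{2i}$. This is symmetric, and Lemma \ref{basic} gives
\begin{equation}\label{meet}
\sum_ym(x,y)\le D\Lambda\le\Lambda^2.
\end{equation}
For $r\in R_{2i-1}$, let $\alpha_r$ be the law of the first vertex of $V_{2i}$ visited by the chain from $r$. It is supported on $R_{2i}$. By Lemma \ref{basic}(3), $\max_x\alpha_r(x)\le\Lambda^2/\Gamma$.

\begin{lmm}\label{terminals}
For each $i$ there is a set $S_i\subseteq R_{2i}$ such that
\[
\sum_{y\in S_i\setminus\{x\}}m(x,y)\le\Lambda^{-5}\quad(x\in S_i),\qquad \alpha_r(S_i)\ge\ve/2\quad(r\in R_{2i-1}).
\]
\end{lmm}
\begin{proof}
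Let $\xi_x$, $x\in R_{2i}$, be independent Bernoulli variables with mean $\ve$. Put $W(x)=\sum_{y\ne x}m(x,y)\xi_y$, and let $S_i$ be the set of $x$ with $\xi_x=1$ and $W(x)\le\Lambda^{-5}$. The first requirement then holds. For the second, note that
\[
\alpha_r(S_i)\ge X_r:=\sum_x\alpha_r(x)\,\xi_x\,\bigl(1-\Lambda^5W(x)\bigr).
\]
By \eqref{meet}, $\ee X_r\ge\ve(1-\Lambda^7\ve)\ge3\ve/4$. Changing $\xi_y$ changes $X_r$ by at most
\[
c_y=(1+\Lambda^7)\alpha_r(y)+\Lambda^5\sum_x\alpha_r(x)m(x,y).
\]
We have $\max_yc_y\le3\Lambda^9/\Gamma$ and $\sum_yc_y\le3\Lambda^7$, so $\sum_yc_y^2\le9\Lambda^{-84}$. McDiarmid's inequality gives
\[
\pp(X_r<\ve/2)\le\exp(-\Lambda^{64}/72).
\]
This event involves only variables within distance $3D$ of $r$. A ball of radius $3D$ has at most $\Delta^{3D+1}\le\exp(\Lambda^2)$ vertices. So Lemma \ref{LLL} applies with $t=\exp(\Lambda^2)$.
\end{proof}

Fix such sets $S_i$. For $r\in R_{2i+1}$, the \emph{guided path} from $r$ is the chain from $r$, stopped on entering $V_{2i+2}$, and conditioned to stop in $S_{i+1}$. Its law is at most $2/\ve$ times the law without conditioning.

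\begin{lmm}\label{skel}
There are pairwise disjoint sets $Y_s$, one for each terminal $s$, with the following properties. For $s\in S_i$, the set $Y_s$ is the union of two descending paths from $s$ inside $B_i$. Two distinct terminals of $S_{i+1}$, called the children of $s$, are adjacent to $Y_s$. No terminal is a child of two terminals.
\end{lmm}
\begin{proof}
From each $s\in S_i$ draw two independent paths, as follows. Run the chain until it enters $V_{2i+1}$, and continue by the guided path. There are two kinds of bad event: two paths from different terminals of $S_i$ have a common vertex, or the two paths from one terminal have the same endpoint. Each bad event involves two paths.

Fix one of the paths, $\omega$. By Lemma \ref{terminals}, the expected number of paths from other terminals that meet $\omega$ inside $V_{2i}$ is at most $2\Lambda^{-5}$. Any other violation occurs at one of the at most $D+1$ vertices of $\omega$ outside $V_{2i}$. By Lemma \ref{basic}(3), the expected number of other paths through such a vertex is at most
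\[
2\cdot\frac2\ve\cdot\frac{\Lambda^2}{\Gamma}=4\Lambda^{-88}.
\]
So the bad events involving $\omega$ have total probability at most $2\Lambda^{-5}+4(D+1)\Lambda^{-88}\le1/8$. Lemma \ref{LLL} applies with $t=2$.

Take the endpoints of the two paths from $s$ as its children, and let $Y_s$ consist of their remaining vertices. Sets with different indices $i$ lie in different blocks, so all the $Y_s$ are disjoint.
\end{proof}

Note that $|Y_s|\le4D$ and $\ell(Y_s)\le4\kappa$. We also need a fixed route to the skeleton from each vertex of an odd rim.

\begin{lmm}\label{tails}
For all $i$ and all $r\in R_{2i+1}$, one can choose a descending path $\gamma_r$ from $r$, lying in $V_{2i+1}$ except for its endpoint in $S_{i+1}$, so that no vertex is on more than $3\Lambda^{11}$ of these paths.
\end{lmm}
\begin{proof}
Fix $i$. The laws of the guided paths send one unit of flow from each $r$ to $S_{i+1}$. By Lemma \ref{basic}(2), the total flow through any vertex is at most $2\Lambda/\ve=2\Lambda^{11}$. For a finite set of sources $r$, the integrality theorem for network flows gives one path from each source, with at most $\lceil2\Lambda^{11}\rceil$ paths through each vertex. Each $r$ has finitely many possible paths, so compactness gives the result. Different values of $i$ use disjoint sets of vertices.
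\end{proof}

\section{Attaching the remaining vertices}\label{attach}
Each vertex $v$ now chooses an \emph{arrow} $\theta(v)$ with $P(v,\theta(v))>0$. The \emph{trajectory} of $z$ is the descending path $z,\theta(z),\theta(\theta(z)),\ldots$. For $z\in B_{i-1}$, let $r(z)\in R_{2i+1}$ be the first vertex of the trajectory in $V_{2i+1}$. It is reached in at most $3D$ steps. Vertices of the form $r(z)$ are called \emph{active}. The plan is to follow arrows as far as an active vertex $r$, and then to use $\gamma_r$.

Call two distinct vertices $r,r'$ of the same odd rim \emph{rivals} if $\gamma_r$ and $\gamma_{r'}$ meet each other, or both meet the same $Y_s$. The number of rivals of $r$ is at most
\begin{equation}\label{rivals}
(D+1)(4D+1)\cdot3\Lambda^{11}\le\Lambda^{13}.
\end{equation}
A \emph{target} is either one of the sets $Y_s$, or one of the paths $\gamma_r$ with its endpoint removed. Each target $U$ lies in a single block $B_i$ and has $\ell(U)\le4\kappa$. Its \emph{basin} is
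\[
I(U)=\{z\in B_{i-1}\cup B_i:\text{ the trajectory of $z$ meets }U\}.
\]
Let $M=22\kappa^2$.

\begin{prop}\label{arrows}
The arrows can be chosen so that no two rivals are both active, and $\nu(I(U))\le M$ for every target $U$.
\end{prop}

We choose the arrows independently, with $\theta(v)$ distributed as $P(v,\cdot)$, and apply the local lemma. The main estimate is a tail bound for basins. For $y\in B_j$, let $\sigma_y$ be the part of its trajectory in $B_j\cup B_{j+1}$.

\begin{lmm}\label{moment}
For each target $U$ and each vertex $y$, we have $\pp\bigl(\nu(I(U))>M\mid\sigma_y\bigr)\le1/\Gamma$.
\end{lmm}
\begin{proof}
Let $U\subseteq B_i$. For $z\in B_{i-1}\cup B_i$, let $\tau_z$ be the part of its trajectory in these two blocks. Thus $z\in I(U)$ exactly when $\tau_z$ meets $U$. For $k\ge1$,
\[
\ee\bigl(\nu(I(U))^k\mid\sigma_y\bigr)=\sum_{z_1,\ldots,z_k}\nu(z_1)\cdots\nu(z_k)\,\pp\bigl(z_1,\ldots,z_k\in I(U)\mid\sigma_y\bigr).
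\]
Condition on $\sigma_y,\tau_{z_1},\ldots,\tau_{z_{n-1}}$, and let $X$ be the union of these paths and $U$. By Lemma \ref{basic}(1), $\ell(X)\le4\kappa(n+1)$. The conditioning does not affect arrows outside $X$. So until it reaches $X$, the trajectory of any $z$ is a copy of the chain. It must reach $X$ if $z\in I(U)$. By Lemma \ref{basic}(2), the conditional expectation of $\nu(I(U))$ is therefore at most
\[
\sum_{v\in X}\sum_z\nu(z)g(z,v)\le\ell(X)\le4\kappa(n+1).
\]
Summing over $z_k,z_{k-1},\ldots,z_1$ in this order bounds the $k$th moment by $(4\kappa(k+1))^k$. Take $k=\lceil\log\Gamma\rceil$, so that $k+1\le2\kappa$. Markov's inequality bounds the probability by $(8\kappa^2/M)^k\le e^{-k}\le1/\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arrows}]
We cover each kind of failure by bad events that involve few arrows.

Suppose first that two rivals in $R_{2i+1}$ are active. They are $r(z)$ and $r(z')$ for some $z,z'\in B_{i-1}$. The two trajectories up to these vertices are disjoint, since trajectories that meet stay together.

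Accordingly, consider each pair of disjoint descending paths $\tau,\tau'$ that start in $B_{i-1}$, stop on entering $V_{2i+1}$, and end at rivals. Declare it a bad event that the arrows follow both paths. This involves at most $6D$ arrows. Its probability is $p(\tau)p(\tau')$, where $p$ denotes the product of the transition probabilities along a path.

For a given vertex $v$, the sum of $p(\tau)$ over such paths through $v$ is at most $\Lambda$, by Lemma \ref{basic}(2). Given $\tau$, the sum of $p(\tau')$ is at most $\Lambda^{13}\cdot\Lambda^2/\Gamma$, by \eqref{rivals} and Lemma \ref{basic}(3) with $j=2i$. So the events of this kind that involve $\theta(v)$ have total probability at most $\Lambda^{16}/\Gamma$.

Next, fix a target $U\subseteq B_i$, and search for its basin as follows. Start with $J=U$. Process the vertices of $J$ one at a time, choosing the next one by a fixed rule. To process $y$, look at the arrows of all its neighbors in $B_{i-1}\cup B_i$, and add to $J$ those that point to $y$. Stop as soon as $\nu(J)>M$, or when every vertex of $J$ has been processed.

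We always have $J\subseteq I(U)$, with equality if all of $J$ gets processed. Since $\nu>1/\Lambda$, at most $\Lambda M$ vertices are processed. So at most $\Delta\Lambda M\le\Lambda^3$ arrows are examined. The event $\nu(I(U))>M$ is thus a disjoint union of events, each prescribing the examined arrows in one possible run of the search. Declare each of these to be a bad event.

A run examines $\theta(v)$ only if some neighbor $y$ of $v$ lies in $I(U)$, and then $\sigma_y$ meets $U$. By Lemmas \ref{skel} and \ref{tails}, the path $\sigma_y$ meets at most $4D(1+3\Lambda^{11})\le\Lambda^{12}$ targets. By Lemma \ref{moment}, the events of this second kind that involve $\theta(v)$ have total probability at most
\[
\sum_{y\sim v}\sum_U\pp\bigl(\sigma_y\text{ meets }U,\ \nu(I(U))>M\bigr)\le\frac{\Delta\Lambda^{12}}{\Gamma}\le\frac{\Lambda^{13}}{\Gamma}.
\]
The two totals add up to less than $1/(4\Lambda^3)$, so Lemma \ref{LLL} applies with $t=\Lambda^3$.
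\end{proof}

\begin{proof}[Proof of Proposition \ref{partition}]
Use the terminals and children of Section \ref{skeleton} and the arrows of Proposition \ref{arrows}. For each active $r$, follow $\gamma_r$ until it first reaches one of the sets $Y_s$. This happens at its endpoint at the latest. Assign the preceding vertices of $\gamma_r$, if there are any, to $s$. Let $Z_s$ consist of $Y_s$ and the vertices assigned to $s$.

The sets $Z_s$ are disjoint. Indeed, assigned vertices lie in no $Y_s$, paths from active vertices of the same rim are disjoint, and vertices assigned from different rims lie in different layers. Every active vertex lies in some $Z_s$.

For $s\in S_i$, only paths $\gamma_r$ from $R_{2i-1}$ or $R_{2i+1}$ can meet $Y_s$. Since no two rivals are active, at most one active vertex of each of these rims contributes to $Z_s$. So $Z_s$ is covered by three targets. Each of its vertices is joined to $s$ inside $Z_s$ by a path of length at most $3D$.

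Let $C_s$ be the set of $z$ whose trajectory first meets $\bigcup_{s'}Z_{s'}$ at a vertex of $Z_s$. The meeting occurs at or before $r(z)$, so these sets partition $V$. The trajectory of $z\in C_s$ stays in $C_s$ until it reaches $Z_s$, which takes at most $3D$ steps. This proves (1).

The meeting occurs in the block of $z$ or in the next one. Hence $C_s$ is covered by the basins of three targets, and $\nu(C_s)\le3M$. This proves (2). Finally, (3) follows from Lemma \ref{skel}, because $Y_s\subseteq C_s$.
\end{proof}

\section{Ball walks on the Rado graph}\label{radosec}
\begin{proof}[Proof of Theorem \ref{rado}]
Relabeling the vertices does not change the law of $G(\infty,p)$, so in (1) we may assume that $Q$ is nonincreasing. By reversibility, the squared Hilbert--Schmidt norm of $K$ is
\[
\sum_{x,y}K(x,y)K(y,x)\le\Bigl(\sum_x\frac{Q(x)}{Q(N(x))}\Bigr)^2.
\]
We show that the right side is almost surely finite.

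Fix $j<x$ and condition on the event $\min N(x)=j$, which has probability $p(1-p)^j$. Then $Q(N(x))=Q(j)+Y$. Here $Y$ has mean $p\sigma$ and variance at most $p\sigma Q(j)$, where $\sigma=\sum_{y>j,\,y\ne x}Q(y)$. By Chebyshev's inequality, $\pp(Y<p\sigma/2)\le4Q(j)/(p\sigma)$. Since $Q([j,\infty))\le\sigma+2Q(j)$, we get
\[
\ee\Bigl(\frac1{Q(j)+Y}\Bigr)\le\min\Bigl\{\frac6{p\sigma},\frac1{Q(j)}\Bigr\}\le\frac8{p\,Q([j,\infty))}.
\]
It follows that
\[
\ee\sum_{x:\,\min N(x)<x}\frac{Q(x)}{Q(N(x))}\le\sum_j\frac{8(1-p)^j}{Q([j,\infty))}\sum_{x>j}Q(x)\le\frac8p.
\]
By the Borel--Cantelli lemma, only finitely many $x$ are left out of this sum. So $K$ is almost surely Hilbert--Schmidt, and hence compact. The graph is connected and contains a triangle, so the eigenvalue $1$ is simple and $-1$ is not an eigenvalue. This proves (1).

For (2), root a spanning tree $T$ at $0$. Let $x\ne0$ have parent $y$, and consider the indicator of $x$ and its descendants. Its Dirichlet form for $K_T$ is $\pi(x)K(x,y)$, and its variance is at least $\pi(x)\pi(0)$. So the gap of $K_T$ is at most $K(x,y)/\pi(0)$.

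Almost surely, for all $k\le n$ there is an $x>n$ that is adjacent to $k,\ldots,n$ and to none of $0,\ldots,k-1$. For this $x$ and every $y$, we have $K(x,y)\le Q(k)/Q([k,n])$. Let $n\to\infty$ and take the infimum over $k$.
\end{proof}

\appendix
\section{The descending flow}
\begin{proof}[Proof of Proposition \ref{flow}]
For $f\ge0$, let
\[
q_f(x)=\Bigl((1-\delta)f(x)-\min_{y\sim x}f(y)\Bigr)_+,\qquad\Phi(f)=\sum_xq_f(x)^2.
\]
If $f$ is finitely supported, then
\[
\sum_xw(x)f(x)^2\le\sum_x\sum_{y\sim x}(f(x)-f(y))_+^2\le\Delta\sum_x\bigl(q_f(x)+\delta f(x)\bigr)^2\le2\Delta\Phi(f)+\frac\lambda2\sum_xf(x)^2.
\]
Since $w\ge\lambda$, this gives $\Phi(f)\ge2\sum\nu f^2$.

Fix a finite set $A$. By the last inequality, $\Phi(f)-\sum\nu f^2-2\sum f$ attains its minimum over nonnegative $f$ supported on $A$. Let $u$ be a minimizer. Let $\mathcal{P}$ be the compact convex set of transition matrices $P$, with rows indexed by $A$, in which $P(x,\cdot)$ is supported on those neighbors of $x$ where $u$ is smallest. For $h\ge0$ supported on $A$, the one-sided derivative of $\Phi$ at $u$ in the direction $h$ is
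\[
2\max_{P\in\mathcal{P}}\sum_{x\in A}q_u(x)\Bigl((1-\delta)h(x)-\sum_yP(x,y)h(y)\Bigr).
\]
By minimality, this is at least $2\sum_x(\nu(x)u(x)+1)h(x)$. Apply the minimax theorem, with $h$ ranging over probability vectors on $A$. It shows that a single $P\in\mathcal{P}$ works for all $h$. Therefore
\begin{equation}\label{EL}
q_u(v)\ge\nu(v)u(v)+\sum_{x\in A}q_u(x)P(x,v)\qquad(v\in A),
\end{equation}
and the inequality is strict. In particular, $0<q_u\le u$ on $A$.

Suppose that $x$ and all its neighbors lie in $A$. By \eqref{EL}, $q_u(x)P(x,y)\le u(y)$ for each neighbor $y$. Summing over the neighbors with $P(x,y)>0$ gives $q_u(x)\le\Delta\min_{y\sim x}u(y)$. Since $\delta\le1/2$, it follows that
\begin{equation}\label{harnack}
u(x)\le2(\Delta+1)u(y)\qquad\text{for all }y\sim x.
\end{equation}

Both \eqref{EL} and \eqref{harnack} are preserved when $u$ is multiplied by a positive constant. Normalize $u$ to equal $1$ at a fixed vertex, and let $A$ increase to $V$. By \eqref{harnack} and connectedness, the value of $u$ at each vertex stays bounded away from $0$ and $\infty$. So along a subsequence, $u$ and $P$ converge pointwise. The limits satisfy \eqref{EL} and \eqref{harnack} on all of $V$, and $P$ still moves only to neighbors where $u$ is smallest.

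Put $\ell=q_u/u$, so that $\nu\le\ell\le1-\delta$. Then \eqref{EL} is \eqref{super}. If $P(x,y)>0$, then $u(y)=(1-\delta-\ell(x))u(x)$. Together with \eqref{harnack} and \eqref{sizes}, this gives \eqref{drop}.
\end{proof}

\end{document}
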